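\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmH}{\mathrm{H}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that the third Milgram--Priddy class lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

By work of Quillen~\cite{Quillen} and Maazen~\cite{Maazen}, the group
$\rmH^n(\GL_r(\bbF_2);\bbF_2)$ is zero whenever $r>2n>0$. The borderline
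case $r=2n$ was taken up by Milgram and Priddy~\cite{MP} and by
Hepworth~\cite{Hepworth}. There the group is non-zero for $n=1$ and $n=2$,
whereas Galatius, Kupers, and Randal-Williams~\cite[Cor.~C]{GKRW} proved that
it is zero from $n=4$ on. Szymik~\cite{Szymik} settled the case $n=3$ with the
help of a computer. This note gives a short proof of his result by hand.

\begin{theorem}[Szymik]\label{thm:main}
The group $\rmH^3(\GL_6(\bbF_2);\bbF_2)$ is non-zero.
\end{theorem}

The two corollaries drawn in~\cite{Szymik} follow as they do there, and so they
no longer depend on a machine either. Let $\tau$ be the generator of
$\rmH_1(\GL_2(\bbF_2);\bbF_2)$. Hepworth~\cite[Thm.~G]{Hepworth} proved that
the block-sum power $\tau^n$, which may be zero, spans
$\rmH_n(\GL_{2n}(\bbF_2);\bbF_2)$. This gives the first one.

\begin{corollary}
The vector space $\rmH_3(\GL_6(\bbF_2);\bbF_2)$ has $\tau^3$ as a basis.
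\end{corollary}

For the second, let $M\leqslant\GL_{2n}(\bbF_2)$ be the elementary abelian
group of matrices
\[
\begin{bmatrix} I_n & A\\ 0 & I_n\end{bmatrix}.
\]
The entries of $A$ define classes in $\rmH^1(M;\bbF_2)$, and their determinant
is the \emph{Milgram--Priddy class} $\det_n\in\rmH^n(M;\bbF_2)$.
Priddy~\cite[Sec.~5]{Priddy} asked whether it is the restriction of a class on
$\GL_{2n}(\bbF_2)$. It is, as soon as
$\rmH^n(\GL_{2n}(\bbF_2);\bbF_2)\neq0$: see the introduction
of~\cite{Hepworth}, where part of the argument is credited to Sprehn,
or~\cite[Sec.~6]{GKRW} for $n=3$.

\begin{corollary}
The class $\det_3$ lifts to $\rmH^3(\GL_6(\bbF_2);\bbF_2)$.
\end{corollary}

Szymik's proof uses a formula of Webb~\cite{Webb} to reduce the theorem to the
third cohomology of seven parabolic subgroups, of orders up to about fourteen
million, which he computes with the GAP package HAP. Wang~\cite{Wang} has since
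placed $\tau^3$ in an infinite family of non-zero classes; her low-degree
calculations start from a table of dimensions, that of
$\rmH_3(\GL_6(\bbF_2);\bbF_2)$ among them, which was also obtained with HAP.

The proof below needs only textbook topology and one count: an involution in
$\GL_6(\bbF_2)$ permutes the $64$ vectors as a product of $28$ transpositions,
and $28$ is divisible by $4$ but not by $8$. The underlying method is not new.
Lower bounds for the third homology of a finite group are often obtained by
restricting the degree~$4$ class $p_1/2$ of a spin representation to cyclic
subgroups; see Johnson-Freyd and Treumann~\cite[Sec.~2.3]{JFT}.
Proposition~\ref{prop:strategy} is a mod~$2$ form of that idea. The action on
vectors has been used in this subject, too: Wang~\cite[Sec.~2.1]{Wang} works
with its second Stiefel--Whitney class for $\GL_3(\bbF_2)$. The contribution
here is the observation that the fourth class of this action proves
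Theorem~\ref{thm:main}.

Section~\ref{sec:strategy} shows that, for a finite perfect group, a non-zero
fourth Stiefel--Whitney class forces non-zero cohomology in degree~$3$.
Section~\ref{sec:computations} exhibits such a class. Neither section uses any
of the results cited so far.

\section{The strategy}\label{sec:strategy}

A real representation $\rho$ of a finite group $G$ defines a vector bundle over
$\rmB G$, and hence Stiefel--Whitney classes $w_i(\rho)\in\rmH^i(G;\bbF_2)$.
These commute with restriction to subgroups, and the total class
$w=1+w_1+w_2+\cdots$ turns direct sums into products~\cite[\S4]{MS}. We use two
further standard facts.

\begin{enumerate}
\item[(a)] For $d>0$, the group $\rmH_d(G;\bbZ)$ is
finite~\cite[Sec.~III.10]{Brown}, and there is the universal coefficient
sequence
\[
0\to\Ext(\rmH_{d-1}(G;\bbZ),\bbF_2)\to\rmH^d(G;\bbF_2)
\to\Hom(\rmH_d(G;\bbZ),\bbF_2)\to0.
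\]
For a finite abelian group $A$, each of $\Hom(A,\bbF_2)$ and $\Ext(A,\bbF_2)$
is zero if and only if $A$ has odd order.

\item[(b)] A real vector bundle of rank $N\geqslant5$ with $w_1=0$ and $w_2=0$
is pulled back from $\rmB\Spin(N)$~\cite[Ch.~II, \S1]{LM}. As
$\pi_2\SO(N)=0$ and $\pi_3\SO(N)\cong\bbZ$~\cite[\S\S22--24]{Steenrod}, that
space is $3$-connected, and the Hurewicz theorem gives
$\rmH_4(\rmB\Spin(N);\bbZ)\cong\bbZ$.
\end{enumerate}

\begin{proposition}\label{prop:strategy}
Let $G$ be a finite perfect group with $\rmH^3(G;\bbF_2)=0$. Then
$w_4(\rho)=0$ for every real representation $\rho$ of $G$.
\end{proposition}

\begin{proof}
We have $\rmH_1(G;\bbZ)=0$ because $G$ is perfect. By (a) with $d=3$, the
groups $\rmH_2(G;\bbZ)$ and $\rmH_3(G;\bbZ)$ have odd order. Now (a) with
$d=1,2,4$ gives
\[
\rmH^1(G;\bbF_2)=0,\qquad \rmH^2(G;\bbF_2)=0,\qquad
\rmH^4(G;\bbF_2)\cong\Hom(\rmH_4(G;\bbZ),\bbF_2).
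\]
Adding trivial summands, we may assume that $\rho$ has dimension
$N\geqslant5$. Since $w_1(\rho)$ and $w_2(\rho)$ lie in zero groups, (b)
provides a map $f\colon\rmB G\to\rmB\Spin(N)$ with $w_4(\rho)=f^*w_4$. Under
the isomorphism above, $w_4(\rho)$ therefore corresponds to the composite
\[
\rmH_4(G;\bbZ)\xrightarrow{\ f_*\ }\rmH_4(\rmB\Spin(N);\bbZ)
\xrightarrow{\ w_4\ }\bbF_2.
\]
The first arrow goes from a finite group to $\bbZ$, so it is zero.
\end{proof}

\section{The computations}\label{sec:computations}

Let $\rho_r$ be the real permutation representation of $\GL_r(\bbF_2)$ on the
set $\bbF_2^{\,r}$. We restrict $\rho_{2n}$ to the subgroup $C$ of order~$2$
generated by
\[
t=\begin{bmatrix} I_n & I_n\\ 0 & I_n\end{bmatrix}.
\]
Recall that $\rmH^*(C;\bbF_2)=\bbF_2[x]$, where $x$ is the first
Stiefel--Whitney class of the sign representation.

\begin{proposition}\label{prop:computation}
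We have $w(\rho_{2n})|_C=(1+x)^m$ with $m=(4^n-2^n)/2$.
\end{proposition}

\begin{proof}
The involution $t$ sends $(u,v)$ to $(u+v,v)$. It fixes the $2^n$ vectors with
$v=0$ and interchanges the others in $m$ pairs. Each fixed vector contributes a
trivial summand to $\rho_{2n}|_C$, and each pair contributes a trivial summand
and a sign representation. The product formula gives the result.
\end{proof}

\subsection{The second Milgram--Priddy class}

For $n=2$ we get $m=6$ and $(1+x)^6=(1+x^2)^3=1+x^2+\cdots$. Thus
$w_2(\rho_4)$ is a non-zero element of $\rmH^2(\GL_4(\bbF_2);\bbF_2)$, which
recovers the classical case.

\subsection{The third Milgram--Priddy class}

For $n=3$, the first class that $C$ detects lies one degree too high, and this
is where Proposition~\ref{prop:strategy} is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\GL_6(\bbF_2)$ is perfect: by row reduction it is generated by the
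elementary matrices $e_{ij}$, and $e_{ij}=[e_{ik},e_{kj}]$ for distinct
$i,j,k$. Proposition~\ref{prop:computation} with $n=3$ gives $m=28$ and
\[
w(\rho_6)|_C=(1+x)^{28}=(1+x^4)^7=1+x^4+\cdots.
\]
Hence $w_4(\rho_6)\neq0$, and Proposition~\ref{prop:strategy} shows that
$\rmH^3(\GL_6(\bbF_2);\bbF_2)\neq0$.
\end{proof}

The count also shows why the argument stops at rank~$6$. The image of $t$ in
$\GL_7(\bbF_2)$ acts as a product of $56$ transpositions, and $(1+x)^{56}$ has
no term of degree~$4$, in agreement with the vanishing of
$\rmH^3(\GL_7(\bbF_2);\bbF_2)$.

\end{document}
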